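\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Optimal pattern bounds for supports of\\[4pt] Schubert polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\theta_w$ be the number of supports of the Schubert polynomial $\mathfrak{S}_w(x)$. Guo and Lin bounded $\theta_w$ from below by the occurrences in $w$ of twelve patterns of size at most five. For each $m$, there is a unique linear combination of counts of patterns of size at most $m$ that agrees with $\theta_w$ on all permutations of size at most $m$. We prove that it is a lower bound for every $w$ if and only if $m\le 7$. We then extend the bound for $m=7$ to a nonnegative combination of pattern counts that determines $\theta_w$, for all $w\in S_n$, up to a factor $C^n$ and also up to a bounded power. For nonnegative combinations, this is best possible apart from the constants.
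\end{abstract}

\section{Introduction}

Let $S_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, and call $|w|=n$ the size of $w\in S_n$. The Schubert polynomial $\mathfrak{S}_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS} represents a Schubert class of the flag manifold. A \emph{support} of $\mathfrak{S}_w(x)$ is the exponent vector of a monomial with nonzero coefficient, and $\theta_w$ denotes the number of supports. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} showed that $\theta_w$ also counts the lattice points of the Newton polytope of $\mathfrak{S}_w(x)$.

For $S\subseteq[n]$, let $w|_S$ be the permutation with the same relative order as the entries of $w$ in the positions $S$. Let $p_u(w)$ be the number of sets $S$ with $w|_S=u$. We allow the empty pattern, which occurs once. Writing $p_u$ for $p_u(w)$, Guo and Lin \cite[Theorem 1.1]{GL} proved that
\begin{align}\label{eq:GL}
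\theta_w\ge{}&1+p_{132}+p_{1432}+p_{13254}+3p_{14253}+p_{14352}+4p_{15243}\nonumber\\
&+p_{15324}+2p_{15342}+p_{15432}+p_{24153}+2p_{25143}+p_{35142}.
\end{align}
They also considered the unique integers $d_u$ such that $\theta_w=\sum_u d_u\,p_u(w)$ for all $w$, namely
\begin{equation}\label{eq:mobius}
d_w=\sum_{S\subseteq[n]}(-1)^{n-|S|}\,\theta_{w|_S}.
\end{equation}
They checked by computer that $d_u\ge0$ for $|u|\le 8$, conjectured this for all $u$, and asked for a strengthening of \eqref{eq:GL} \cite[Section 5.2]{GL}. Put
\[
\Theta_m(w)=\sum_{|u|\le m}d_u\,p_u(w).
\]
This is the only combination of counts of patterns of size at most $m$ that equals $\theta_w$ whenever $|w|\le m$. Our first result says exactly when it is a lower bound.

\begin{theo}\label{thm:range}
Let $m\geq 0$. The inequality $\theta_w\ge\Theta_m(w)$ holds for all permutations $w$ if and only if $m\le 7$.
\end{theo}

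By the values of $d_u$ tabulated in \cite{GL}, already $\Theta_5(w)$ exceeds the right-hand side of \eqref{eq:GL} by
\begin{align*}
&p_{12453}+p_{12534}+4p_{12543}+p_{13254}+2p_{13524}+3p_{13542}+p_{14523}+p_{14532}\\
&\qquad+p_{15423}+2p_{15432}+p_{21453}+p_{21534}+4p_{21543}+p_{31524}+2p_{31542}.
\end{align*}
The harder cases are $m=6,7$. From size six on, a support may only be obtainable by moving one box of the Rothe diagram out of a row and another box into that row. Different rows can play this role for the same support, so such supports cannot simply be counted pattern by pattern. The same effect produces $d_u=-1$ in every size $|u|\ge9$, so the conjecture above is false.

It remains to ask how close to $\theta_w$ a lower bound with nonnegative coefficients can be. A bound using finitely many patterns is at most polynomial in $n$, so patterns of unbounded size are needed. The next two theorems answer the question up to constants.

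\begin{theo}\label{thm:all}
There are a constant $C$ and real numbers $a_u\ge0$, with $a_u=d_u$ for $|u|\le7$, such that $\Lambda(w)=\sum_u a_u\,p_u(w)$ satisfies
\[
\Lambda(w)\le\theta_w\le\min\left\{C^n\Lambda(w),\ \Lambda(w)^C\right\}
\]
for all $n$ and all $w\in S_n$.
\end{theo}

\begin{theo}\label{thm:gap}
Suppose that $a_u\geq0$ for all $u$, and that $\Lambda(w)=\sum_u a_u\,p_u(w)$ is at most $\theta_w$ for all $w$. Then $a_u\neq d_u$ for some $u$ with $|u|\le8$. Moreover, for every $N\ge1$ there is a permutation $w$ with $|w|\le 8N$ such that
\[
\theta_w\ge\left(\tfrac{336}{335}\right)^N\Lambda(w)\qquad\text{and}\qquad 17^N\le\theta_w\le67^N.
\]
\end{theo}

Thus in Theorem \ref{thm:all} the size $7$ cannot be raised, the factor $C^n$ cannot be made subexponential, and the exponent $C$ cannot be replaced by $1+o(1)$.

Our lower bounds also apply to the principal specialization $\nu_w=\mathfrak{S}_w(1,\ldots,1)\ge\theta_w$. Pattern bounds were first studied for this quantity. Weigandt \cite{We} proved $\nu_w\ge1+p_{132}(w)$. Gao \cite{Gao} added the term $p_{1432}(w)$ and conjectured that $\nu_w$ has a nonnegative pattern expansion; see \cite{MT,De,BGGL} for work on this conjecture and its Grothendieck analogue. M\'esz\'aros, St.~Dizier and Tanjaya \cite{MST} extended Weigandt's bound to flagged Weyl modules. Their interpretation of a 132 pattern as a way to move a box, also used in \cite{GL}, is our starting point.

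Section \ref{sec:supports} describes supports in terms of 132 patterns. Section \ref{sec:acyclic} proves positivity statements for alternating sums of lattice point counts. Theorem \ref{thm:range} is proved in Section \ref{sec:range}, and Theorems \ref{thm:all} and \ref{thm:gap} in Section \ref{sec:all}. Section \ref{sec:remarks} contains some remarks and problems.

\section{Supports and 132 patterns}\label{sec:supports}

Fix $w\in S_n$. We index the columns of its Rothe diagram by positions, so that column $k$ is $D_k=\{i<k\colon w(i)>w(k)\}$. Write $e_i$ for the unit vectors and $\one_I=\sum_{i\in I}e_i$. The supports of $\mathfrak{S}_w(x)$ are the vectors $\sum_k\one_{C_k}$ with $C_k\le D_k$ in the Gale order for all $k$; see \cite{FMS} and \cite[Proposition 2.1]{GL}.

A \emph{move} is a triple $(i,j,k)$ with $i<j<k$ and $w(i)<w(k)<w(j)$, that is, an occurrence of 132. We call $i$ its \emph{target}, $j$ its \emph{source}, $k$ its \emph{column}, and $i,j$ its \emph{rows}. A \emph{packing} is a set $P$ of moves in which two moves of the same column never share a row. Define
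\[
v(P)=\sum_{(i,j,k)\in P}(e_i-e_j)\in\mathbb{Z}^n,\qquad
\widetilde v(P)=\sum_{(i,j,k)\in P}(e_i,e_j)\in\mathbb{Z}^n\times\mathbb{Z}^n.
\]
The vectors $v(P)$ for packings in a single column $k$ are the vectors $\one_{C_k}-\one_{D_k}$ with $C_k\le D_k$. Explicitly, they are the vectors $c$ with sum zero and nonnegative partial sums such that
\begin{equation}\label{eq:column}
c_s\in\{0,-1\}\ \ (s\in D_k),\qquad c_s\in\{0,1\}\ \ (s<k,\ s\notin D_k),\qquad c_s=0\ \ (s\ge k).
\end{equation}
Let $X(R,K)$ be the set of vectors $v(P)$, where $P$ has rows in $R$ and columns in $K$. Then $\theta_{w|_S}=|X(S,S)|$ for every $S\subseteq[n]$.

We use three standard facts on integral base polytopes, that is, lattice generalized permutahedra \cite[Chapters 44 and 46]{Sch}.
\begin{itemize}
\item[(B1)] Their faces and Minkowski sums are integral base polytopes. Each lattice point of a sum is a sum of lattice points of the summands.
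\item[(B2)] The intersection of two of them has integral vertices.
\item[(B3)] If $v,v^*$ are lattice points of one of them and $v_i\ne v^*_i$, then one obtains another of its lattice points by moving $v_i$ and one other coordinate of $v$ one step each towards $v^*$.
\end{itemize}

Let $Q_k[A,B]$ be the convex hull of the vectors $\widetilde v(P)$, where $P$ is a packing in column $k$ with targets in $A$ and sources in $B$. Let $\overline Q_k[R]$ be the image of $Q_k[R,R]$ under $(\alpha,\beta)\mapsto\alpha-\beta$. Up to translation, and the sign of $\beta$ in the first case, both are faces of the Schubert matroid polytope of $D_k$. By (B1), the lattice points of $\sum_{k\in K}Q_k[A,B]$ are the vectors $\widetilde v(P)$ of packings with targets in $A$, sources in $B$ and columns in $K$. Likewise $X(R,K)$ is the set of lattice points of $\sum_{k\in K}\overline Q_k[R]$. Set
\[
\mu_K(R)=\sum_{J\subseteq K}(-1)^{|K\setminus J|}|X(R,J)|,\qquad\text{so that}\qquad |X(R,K)|=\sum_{J\subseteq K}\mu_J(R).
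\]
This is Bihan's \emph{discrete mixed volume} \cite{Bi} of the polytopes $\overline Q_k[R]$, $k\in K$. The discrete mixed volume of lattice polytopes is nonnegative and monotone under inclusion, and it is positive if and only if the polytopes contain linearly independent lattice segments, one in each \cite[Corollary 1.2 and Theorem 3.17]{JS}.

Call a packing $P$ \emph{irreducible} if there are no row $j$ and packing $P'$, using only columns of $P$, with $\widetilde v(P')=\widetilde v(P)-(e_j,e_j)$. A \emph{core} is a set of positions
\[
i<j<k<h<h'<l\qquad\text{with}\qquad w(i)<w(k)<w(j)<w(l)<\min\{w(h),w(h')\},
\]
that is, an occurrence of $132564$ or $132654$. Its \emph{relay} is $j$. A \emph{relay of} $S\subseteq[n]$ is the relay of a core contained in $S$.

\begin{lem}\label{lem:core}
Let $P$ be an irreducible packing in which $j$ is a source in column $k$ and a target in column $l$. Then there is a core $(i,j,k,h,h',l)$ such that $i$ is a target in both columns, and $h,h'$ are sources in column $l$.
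\end{lem}

\begin{proof}
We have $w(k)<w(j)<w(l)$. Let $c,c'$ be the contributions of columns $k,l$ to $v(P)$, and let $\sigma_s,\sigma'_s$ be their partial sums. Then $\sigma_{j-1}\ge1$ and $\sigma'_j\ge1$. Take the largest $i\le j$ with $\sigma_{i-1}=0$ and the smallest $g\geq j$ with $\sigma'_g=0$. Then $i<j<g<l$ and $c_i=1$. Also $\sigma_s\ge1$ for $i\le s<j$, and $\sigma'_s\geq1$ for $j\le s<g$.

Put $g'=\min\{g,k-1\}\ge j$. We claim that $c'_a\ge c_a$ for $i\le a\le g'$. Otherwise $(c_a,c'_a)$ is $(1,0)$ or $(0,-1)$, since $(1,-1)$ is excluded by $w(k)<w(l)$. In both cases the vectors $c+e_j-e_a$ and $c'-e_j+e_a$ satisfy \eqref{eq:column} for their respective columns. Their partial sums are nonnegative by the choice of $i$ and $g$. This replacement lowers $\widetilde v(P)$ by $(e_j,e_j)$, contradicting irreducibility.

The claim gives $c'_i=1$. Since $\sigma_{i-1}=0$ and $c'_j-c_j=2$, it also gives $\sigma'_{g'}\ge\sigma_{g'}+2\geq 2$. Hence $g'=k-1$, and column $l$ has two sources $h<h'$ with $h\ge k$. As $w(k)<w(l)$, we have $h>k$.
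\end{proof}

\begin{lem}\label{lem:twin}
Suppose that $|S|\le7$ and that $S$ has more than one relay. Then $S=\{s_1<\cdots<s_7\}$ and its relays are $s_2$ and $s_3$. Moreover $S\setminus\{s_3\}$ is a core, and $S\setminus\{s_2\}$ is the only core in $S$ with relay $s_3$.
\end{lem}

\begin{proof}
The first assertion is clear. A core with relay $s_3$ ends with $s_4,s_5,s_6,s_7$, so $w(s_4)<w(s_3)$. The third and fourth entries of a core are increasing. Hence a core with relay $s_2$ is $(s_1,s_2,k,s_5,s_6,s_7)$ with $k\in\{s_3,s_4\}$, and $w(s_4)\le w(k)<w(s_2)<w(s_7)$. So a core with relay $s_3$ cannot begin with $s_2$. It begins with $s_1$, whence $w(s_1)<w(s_4)$ and $S\setminus\{s_3\}$ is a core.
\end{proof}

\section{Positivity in Cayley cones}\label{sec:acyclic}

We need versions of the nonnegativity and monotonicity of discrete mixed volumes for certain parts of a Minkowski sum. Cayley cones were used for discrete mixed volumes in \cite{JS}. Our argument follows Stanley's proof of monotonicity for $h^*$-vectors \cite{St93}, in the language of deformed group rings \cite{Sta}.

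Fix a finite set $K$. The \emph{Cayley cone} of lattice polytopes $Q_k\subset\R^N$, $k\in K$, is generated by the points $(q,e_k)\in\R^N\times\R^K$ with $q\in Q_k$. The \emph{degree} of a point is its projection to $\R^K$. For $Y\subseteq\R^N\times\R^K$ and $J\subseteq K$, let $Y_J$ be the set of lattice points of $Y$ of degree $\one_J$. When these sets are finite, put
\[
\mu(Y)=\sum_{J\subseteq K}(-1)^{|K\setminus J|}|Y_J|.
\]

Let $\Sigma$ be a fan whose rays are spanned by lattice points of the form $(q,e_k)$. The ring $\CC[\Sigma]$ has a basis $x^z$ indexed by the lattice points of its cones. The product $x^zx^{z'}$ is $x^{z+z'}$ if $z,z'$ lie in a common cone, and is zero otherwise. Call a union of cones of $\Sigma$ \emph{closed}. If $Y$ is a difference of closed sets, then the monomials $x^z$ with $z\in Y$ span a subquotient $\CC[Y]$ of the module $\CC[\Sigma]$.

Choose generic elements $f_k\in\CC[\Sigma]$ of degree $e_k$. Consider the part of degree $\one_K$ of the Koszul complex of $(f_k)_{k\in K}$ on $\CC[Y]$. Its $r$-th term is $\bigoplus_{|K\setminus J|=r}\CC^{Y_J}$, and the complex depends on $Y$ only through the sets $Y_J$. We call $Y$ \emph{acyclic} if this complex has homology only for $r=0$. Its Euler characteristic is $\mu(Y)$, so acyclic sets satisfy $\mu(Y)\ge0$.

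When $Y\subseteq\R_{\ge0}^N\times\R^K$ and $U\subseteq[N]$, let $Y[U]$ (resp., $Y(U)$) consist of the points of $Y$ whose set of nonzero coordinates in $\R^N$ is contained in $U$ (resp., equal to $U$).

\begin{lem}\label{lem:acyclic}
\begin{itemize}
\item[\rm(a)] Let $Y$ be a difference of closed sets, and let $Z$ be its intersection with a closed set. Suppose that $Z$ is acyclic. Then $Y$ is acyclic if and only if $Y\setminus Z$ is, and in that case $\mu(Y)\ge\mu(Z)$.
\item[\rm(b)] Let $Y$ be closed and contain a point of each degree $e_k$. If a degree-preserving linear map sends $Y$ bijectively onto a convex cone, then $Y$ is acyclic.
\item[\rm(c)] Let $Y\subseteq\R_{\ge0}^N\times\R^K$ be closed, and let $\mathcal F$ be a family of subsets of $[N]$ closed under taking subsets. If $Y(U)$ is acyclic for all $U\in\mathcal F$, then so is $\bigcup_{U\in\mathcal F}Y(U)$. If $Y[U]$ is acyclic for all $U\in\mathcal F$, then so is each $Y(U)$ with $U\in\mathcal F$.
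\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the long exact sequence of $0\to\CC[Y\setminus Z]\to\CC[Y]\to\CC[Z]\to0$.

For (b), first let $\sigma$ be a cone of $\Sigma$ with a ray of each degree $e_k$. The ring $\CC[\sigma]$ is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. Let $\eta$ be a face of $\sigma$, and let $J$ be the set of those $k$ for which $\eta$ has a ray of degree $e_k$. Then $\dim\eta\le\dim\sigma-|K\setminus J|$. On the torus orbit of $\operatorname{Spec}\CC[\sigma]$ corresponding to $\eta$, each $f_k$ with $k\in J$ is a generic combination of nowhere vanishing functions. Their common zero set in this orbit is therefore empty or of dimension $\dim\eta-|J|\le\dim\sigma-|K|$. Hence $(f_k)_{k\in K}$ is a regular sequence on $\CC[\sigma]$, and $\sigma$ is acyclic.

Now regard $Y$ as a subdivision of its image, a convex cone of dimension $d$. Call a cone of $Y$ interior if it is not contained in the relative boundary. An interior cone has a ray of each degree $e_k$, since the vanishing of the $k$-th coordinate of the degree defines a proper face. The restriction maps, with the signs of the cellular boundary, give a complex
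\[
0\to\CC[Y]\to\bigoplus_{\dim\sigma=d}\CC[\sigma]\to\bigoplus_{\dim\sigma=d-1}\CC[\sigma]\to\cdots\to0,
\]
with sums over interior cones. It is exact. Indeed, the coefficients of $x^z$ in the direct sums form the Borel--Moore chain complex of the interior of the tangent cone at $z$. That interior is an open $d$-cell, whose homology is $\CC$ in degree $d$ only. Splitting the complex into short exact sequences, starting from the right, shows that $Y$ is acyclic.

For the first statement of (c), add the sets $Y(U)$ in order of increasing $|U|$ and apply (a). The second follows by induction on $|U|$: the set $Y(U)$ is the complement in $Y[U]$ of the closed acyclic set $\bigcup_{U'\subsetneq U}Y(U')$.
\end{proof}

\begin{lem}\label{lem:mono}
Let $0\in Q'_k\subseteq Q_k\subset\R^N_{\ge0}$ be lattice polytopes, with Cayley cones $\cC'\subseteq\cC$. Then $\mu(\cC'(U))\le\mu(\cC(U))$ for all $U\subseteq[N]$.
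\end{lem}

\begin{proof}
Give a lattice point $(q,e_k)$ of $\cC$ height $0$ if $q\in Q'_k$, and height $1$ otherwise. The resulting regular subdivision $\Sigma$ of $\cC$ has $\cC'$ as a cone. All the sets $\cC[U]$ and $\cC'[U]$ are closed and convex, and contain the points $(0,e_k)$. By Lemma \ref{lem:acyclic}(b) and (c), $\cC(U)$ and $\cC'(U)$ are acyclic. Now apply Lemma \ref{lem:acyclic}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}

We lift each vector $v(P)$ to a distinguished vector $\widetilde v(P)$ and sort the lifts by their sets of targets and sources. This gives a formula for $d_u$ when $|u|\le7$. Some terms of the formula are lost when $u$ is placed inside a larger permutation, and we show that other terms compensate for them.

\subsection{Cheapest lifts}

Fix $K\subseteq[n]$. Let $\cC$ be the Cayley cone of the polytopes $Q_k[[n],[n]]$, $k\in K$, and let $\Sigma$ be its fan of faces. Write its points as $(\alpha,\beta,t)$. As in Section \ref{sec:acyclic}, $Y[A,B]$ and $Y(A,B)$ denote the parts of $Y$ where the sets of nonzero coordinates of $\alpha,\beta$ are contained in, or equal to, $A,B$. Choose numbers $1<\epsilon_1<\cdots<\epsilon_n<2$ that are linearly independent over $\mathbb{Q}$, and define
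\[
\pi(\alpha,\beta,t)=(\alpha-\beta,t),\qquad \operatorname{cost}(\alpha,\beta,t)=\sum_j\epsilon_j\min\{\alpha_j,\beta_j\}.
\]
On a fiber of $\pi$, the cost differs by a constant from the linear function $\sum_j\epsilon_j\alpha_j$. A fiber of $\pi$ in $\cC[A,B]$ is a polytope whose edges have rational directions $(r,r,0)$, so it has a unique cheapest point. Let $\Delta^{A,B}$ be the set of these cheapest points, and put $\Delta=\Delta^{[n],[n]}$.

If a sum of two points of $\cC[A,B]$ is cheapest, then so are the summands. Thus $\Delta^{A,B}$ is a union of faces of $\cC$, and it is acyclic by Lemma \ref{lem:acyclic}(b). A point of $\Delta^{A,B}_J$ comes from a packing with columns in $J$, and every such packing is irreducible.

The fiber over a lattice point of degree $\one_J$ has integral vertices by (B2). Indeed, after changing the sign of $\beta$, the equations fixing $\alpha-\beta$ cut out of a large box a product of segments, which is an integral base polytope. Hence $\pi$ gives a bijection from $\Delta^{R,R}_J$ to $X(R,J)$, and
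\[
\mu(\Delta^{R,R})=\mu_K(R).
\]

For $|A\cap B|\le1$, define
\[
M(A,B)=\Delta^{A,B}(A,B),\qquad b(A,B,K)=\mu(M(A,B)).
\]

\begin{lem}\label{lem:b}
Let $|A\cap B|\le1$. Then $\Delta^{A,B}[A',B']=\Delta^{A',B'}$ whenever $A'\subseteq A$ and $B'\subseteq B$. The set $M(A,B)$ is acyclic, and
\[
0\le b(A,B,K)\le\mu(\cC(A,B)),
\]
with equality on the right if $A\cap B=\emptyset$.
\end{lem}

\begin{proof}
If $A\cap B=\emptyset$, then $\Delta^{A,B}=\cC[A,B]$. If $A\cap B=\{j\}$, then the fibers are parallel to $(e_j,e_j,0)$. A point of $\cC[A,B]$ is then cheapest exactly when subtracting any positive multiple of $(e_j,e_j,0)$ takes it out of $\cC$. This proves the first assertion. By Lemma \ref{lem:acyclic}(b) and (c), both $M(A,B)$ and $\cC(A,B)$ are acyclic, and Lemma \ref{lem:acyclic}(a) gives the inequality.
\end{proof}

For a triple $\tau=(A,B,K)$, put $S_\tau=A\cup B\cup K$ and $|\tau|=|S_\tau|$. We make the following definitions.
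\begin{itemize}
\item $\tau$ is \emph{plain} if $A\cap B=\emptyset$.
\item $\tau$ is a \emph{relay triple} if $|\tau|\le7$, $A\cap B=\{j\}$, $b(\tau)>0$, and $j$ is the first (leftmost) relay of $S_\tau$.
\item A \emph{blocker} of such a relay triple is a position $x<j$ outside $S_\tau$ that is a relay of $S_\tau\cup\{x\}$. The triple is \emph{blocked} if it has a blocker, and \emph{free} otherwise.
\end{itemize}

\subsection{Patterns of size at most seven}

\begin{prop}\label{prop:small}
Let $|S|\le7$. For $K\subseteq S$, we have
\begin{equation}\label{eq:muS}
\mu_K(S)=\sum_{A,B}b(A,B,K),
\end{equation}
summed over $A,B\subseteq S$ such that $A\cap B$ is empty or consists of the first relay of $S$. Moreover,
\begin{equation}\label{eq:dS}
d_{w|_S}=\sum_{\substack{\tau\text{ \rm plain or relay}\\ S_\tau=S}}b(\tau)\ -\sum_{\substack{x\text{ \rm a blocker of }\tau\\ S_\tau\cup\{x\}=S}}b(\tau).
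\end{equation}
\end{prop}

\begin{proof}
Let $P$ represent a point of $\Delta^{S,S}_J$. By Lemma \ref{lem:core}, a row that is both a source and a target of $P$ is a relay of $S$. Suppose that it is not the first relay. By Lemmas \ref{lem:core} and \ref{lem:twin}, it is $s_3$, and it is a source only in column $s_4$ and a target only in column $s_7$. Column $s_4$ has only one possible target, $s_1$, and column $s_7$ has only two possible sources, $s_5$ and $s_6$. So column $s_4$ consists of the move $(s_1,s_3,s_4)$, and column $s_7$ has targets $s_1,s_3$. Replacing $s_3$ by $s_2$ in these two columns gives a cheaper point in the same fiber, a contradiction.

Thus each point of $\Delta^{S,S}_J$ lies in some $M(A,B)$ with $(A,B)$ as in \eqref{eq:muS}. Conversely, let $z\in M(A,B)_J$ for such a pair. The cheapest point of its fiber in $\cC[S,S]$ can have $\min\{\alpha_j,\beta_j\}>0$ only at the first relay $j$, and its cost is at most that of $z$. It is therefore coordinatewise at most $z$. So it lies in $\cC[A,B]$ and equals $z$. This proves \eqref{eq:muS}.

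Now sum over $K\subseteq S$. By Lemma \ref{lem:core}, each nonzero term comes from a plain or relay triple $\tau$ with $S_\tau\subseteq S$. Conversely, by Lemma \ref{lem:twin}, a relay triple with $S_\tau\subseteq S$ is absent from the sum exactly when $S=S_\tau\cup\{x\}$ for a blocker $x$. Since relay triples have $|\tau|\ge6$, M\"obius inversion gives \eqref{eq:dS}.
\end{proof}

\begin{lem}\label{lem:shape}
Let $\tau=(A,B,K)$ be a relay triple with $A\cap B=\{j\}$. Then $S_\tau$ contains a core $(i,j,k,h,h',l)$ with the following property: if $S_\tau$ has a seventh element $y$ and $y<j$, then $w(y)>w(l)$.
\end{lem}

\begin{proof}
Since $b(\tau)>0$, there is an irreducible packing $P$ with target set $A$, source set $B$ and columns in $K$. Take the core given by Lemma \ref{lem:core}, and suppose that $y<j$ and $w(y)<w(l)$. At most one element of $S_\tau$ precedes $y$, so $Q_y[A,B]=\{0\}$. If $y$ were in $K$, the terms of $b(\tau)$ would cancel in pairs. Hence $y\in A\cup B$.

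If $y\in B$, then $P$ contains a move $(i,y,k')$ with $k'\in\{j,k\}$. So $(i,y,k',h,h',l)$ is a core, although $j$ is the first relay of $S_\tau$.

Otherwise $y\in A\setminus B$. We have $i\notin B$ because $i\in A$. Neither $k$ nor $l$ is followed in $S_\tau$ by a smaller entry, so $B=\{j,h,h'\}$. Consequently column $k$ of $P$ consists of $(i,j,k)$, and column $l$ has sources $h,h'$ and targets $i,j$. The only other column that can have a source is $h'$, which must consist of $(y,h,h')$. But then the packing $\{(i,h,h'),(i,h,l),(y,h',l)\}$ has vector $\widetilde v(P)-(e_j,e_j)$, contradicting irreducibility.
\end{proof}

\subsection{The inequality for \texorpdfstring{$m\le7$}{m at most 7}}

\begin{prop}\label{prop:free}
For every $w$, we have
\[
\theta_w\ge\sum_{\tau\text{ \rm plain}}b(\tau)+\sum_{\tau\text{ \rm free}}b(\tau).
\]
\end{prop}

\begin{proof}
Fix $K$, and suppose that $\tau=(A,B,K)$ is plain or free. We claim that
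\begin{equation}\label{eq:persist}
\Delta^{A,B}_J=\Delta[A,B]_J\qquad\text{for all }J\subseteq K.
\end{equation}
The inclusion $\supseteq$ is clear, and points of cost zero lie in $\Delta$. So assume that $\tau$ is free with $A\cap B=\{j\}$, and let $z\in\Delta^{A,B}_J$ have positive cost.

Suppose that a packing representing $z$ used $j$ as a source in columns $k<k'$ and as a target in columns $l<l'$. Lemma \ref{lem:core}, applied to $k'$ and $l$, would give eight elements $i<j<k<k'<h<h'<l<l'$ of $S_\tau$. Thus $z$ has cost $\epsilon_j<2$.

Let $z'\in\Delta_J$ be the point in the same fiber, and suppose that $z'\ne z$. Then $z'$ has cost $0$, or cost $\epsilon_x$ for some $x<j$. In the first case $z'\in\cC[A,B]$, contrary to $z\in\Delta^{A,B}$. In the second case $z'=z-(e_j,e_j,0)+(e_x,e_x,0)$. By Lemma \ref{lem:core}, $x$ is a relay of $S_\tau\cup\{x\}$. Since $j$ is the first relay of $S_\tau$, we have $x\notin S_\tau$. So $x$ is a blocker, a contradiction. This proves \eqref{eq:persist}.

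Let $\mathcal F$ consist of the pairs $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$ for some plain or free triple $(A,B,K)$. By \eqref{eq:persist} and Lemma \ref{lem:b}, we have $\Delta(A',B')_J=M(A',B')_J$ for all such pairs and all $J$. So each $\Delta(A',B')$ is acyclic. By Lemma \ref{lem:acyclic}(c), their union is a closed acyclic subset of $\Delta$. Lemma \ref{lem:acyclic}(a) now gives
\[
\mu_K([n])=\mu(\Delta)\ge\sum_{(A',B')\in\mathcal F}b(A',B',K).
\]
All terms are nonnegative, and summing over $K$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:pay}
There is an injection $\tau\mapsto\tau'$ from blocked triples to plain triples such that $|\tau'|=|\tau|+1$ and $b(\tau')\ge b(\tau)$.
\end{prop}

\begin{proof}
Let $\tau=(A,B,K)$ be blocked, and use the notation of Lemma \ref{lem:shape}. Choose a blocker $x$, and put $T=S_\tau\cup\{x\}$.

We first show that $i<x$, and that $x,j$ are the first two relays of $T$. This is clear if $i$ is the only element of $S_\tau$ before $j$. Suppose that there is another one, $y$. The entries of $T$ that are larger than $w(y)$ are in positions among $x,h,h'$. Hence no core in $T$ begins with $y$. So a core with relay $x$ begins with $i$, giving $i<x$, and $i$ is not a relay. A core with relay $y$ would end with $x,h,h'$ and have three elements before $x$. At most two elements of $T$ precede $x$, so $y$ is not a relay either.

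Define the plain triple
\[
\tau'=(A',B',K)=\begin{cases}
((A\setminus\{j\})\cup\{x\},\,B,\,K),&\text{if }w(x)<w(j),\\
(A,\,(B\setminus\{j\})\cup\{x\},\,K),&\text{if }w(x)>w(j).
\end{cases}
\]
Then $S_{\tau'}=T$. Thus $\tau'$ determines $x$ and $j$, and hence $\tau$.

Consider the moves with target in $A$ and source in $B$. In the first case, such a move with target $j$ remains a move when its target is replaced by $x$. In the second case, such a move with source $j$ has target $i$, by Lemma \ref{lem:shape}. Since $i<x<j$, it remains a move when its source is replaced by $x$. In both cases, relabeling one coordinate embeds $Q_s[A,B]$ in $Q_s[A',B']$ for every $s\in K$. By Lemmas \ref{lem:mono} and \ref{lem:b},
\[
b(\tau)\le\mu(\cC(A,B))\le\mu(\cC(A',B'))=b(\tau').\qedhere
\]
\end{proof}

Now let $m\le7$, and sum \eqref{eq:dS} over all $S$ with $|S|\le m$. Each blocked triple with $|\tau|<m$ is added once and subtracted at least once. Therefore
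\[
\Theta_m(w)\le\sum_{\substack{\tau\text{ plain}\\|\tau|\le m}}b(\tau)+\sum_{\tau\text{ free}}b(\tau)+\sum_{\substack{\tau\text{ blocked}\\|\tau|=m}}b(\tau).
\]
By Proposition \ref{prop:pay}, the last sum is at most the sum of $b(\tau)$ over plain triples with $|\tau|=m+1$. Proposition \ref{prop:free} then gives $\Theta_m(w)\le\theta_w$.

\subsection{Failure for \texorpdfstring{$m\ge8$}{m at least 8}}\label{sec:fail}

For $r\ge0$, let
\[
w_r=1,\ \underbrace{3,4,\ldots,r+2}_{r\text{ middle entries}},\ 2,\ r+4,\ r+5,\ r+3\ \in S_{r+5}.
\]
Its moves are $(1,j,r+2)$ for $2\le j\le r+1$, and $(i,j,r+5)$ for $i\le r+2$ and $j\in\{r+3,r+4\}$. Up to translation, its supports are the vectors $\one_I-e_a$, where $I$ is a two-element subset of $[r+4]$ and $a\in[r+1]$. The choices with $a\notin I$ give distinct vectors. Those with $a\in I$ give all $r+4$ unit vectors, except that $e_1$ is missing when $r=0$. Hence
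\begin{equation}\label{eq:wr}
\theta_{w_r}=(r+1)\binom{r+3}{2}+r+4-\delta_{r,0}.
\end{equation}

If some of the five non-middle entries are deleted, then the number of supports is a polynomial in $r$ of degree at most two, for all $r\geq0$. Indeed, if $1$, $2$ or $r+3$ is deleted, then at most one column has moves, and the number is $\binom{r+c}{s}$ for constants $c$ and $s\le2$. Otherwise it is $r+1$ or $(r+1)(r+2)+1$.

In \eqref{eq:mobius}, summing over the subsets of the middle entries takes an $r$-th finite difference at $0$. For $r\ge4$, only the last term of \eqref{eq:wr} survives, and $d_{w_r}=-(-1)^r$.

Next let
\[
w'_r=r+4,\ 1,\ 3,4,\ldots,r+2,\ 2,\ r+6,\ r+5,\ r+3\ \in S_{r+6}.
\]
Apart from the moves corresponding to those of $w_r$, its moves lie in the column of the entry $r+5$ and have the entry $r+6$ as source. The first position is a row of exactly one move, which is of this kind. So for $1\in S$, the difference $\theta_{w'_r|_S}-\theta_{w'_r|_{S\setminus\{1\}}}$ counts the vectors obtained by using that move. It is zero unless $S$ contains the positions of both $r+5$ and $r+6$, and in that case it is the number of supports for the corresponding pattern of $w_r$. Thus $d_{w'_r}$ is the part of the alternating sum for $d_{w_r}$ in which the two largest entries are kept. This is again $-(-1)^r$ for $r\ge4$.

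Taking $r=4,6,8,\ldots$, we obtain for every $m\ge8$ a permutation $w\in S_{m+1}$ with $\theta_w-\Theta_m(w)=d_w=-1$. The proof of Theorem \ref{thm:range} is complete.

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:gap}}\label{sec:all}

\subsection{An explicit bound from forests}

View a packing as a multigraph with an edge $\{i,j\}$ for each move $(i,j,k)$. Call it a \emph{forest} if this multigraph has no cycle, where two parallel edges count as a cycle. The \emph{ground set} of a packing is the union of its rows and columns. For a permutation $u$, let $\phi_u$ be the maximum, over packings $P$ of $u$, of the number of forests $F\subseteq P$ whose ground set consists of all positions of $u$. Define
\[
\Phi(w)=\sum_u16^{-|u|}\phi_u\,p_u(w).
\]

\begin{theo}\label{thm:Phi}
There is a constant $C_1$ such that, for all $w\in S_n$,
\[
\Phi(w)\le\theta_w\le\min\left\{2800^n\,\Phi(w),\ \Phi(w)^{C_1}\right\}.
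\]
\end{theo}

Call $R\subseteq[n]$ \emph{coverable} if it is the set of rows of some packing of $w$. An inclusion-minimal such packing is a disjoint union of stars, since each of its edges has an endpoint of degree one.

\begin{lem}\label{lem:full}
If $R$ is coverable, then at least $16^{-|R|}|X(R,[n])|$ vectors in $X(R,[n])$ are nonzero in every coordinate of $R$.
\end{lem}

\begin{proof}
Cover $R$ by a packing that is a disjoint union of stars. If the center $j$ of a star is both a target and the source of a move $(i,j,k)$, then replace each move $(j,h,l)$ by $(i,h,l)$. The columns $l$ are distinct and different from $k$, and $i$ was a leaf, so the result is a packing with the same rows. After doing this in every star, no row is both a source and a target. We obtain $v^*\in X(R,[n])$ that is nonzero in every coordinate of $R$.

Given $v\in X(R,[n])$, repeatedly choose $i\in R$ with $v_i=0$ and apply (B3). Coordinates move monotonically towards $v^*$, so each $i$ is chosen at most once. After at most $r=|R|$ steps we reach a vector of the required kind. The total displacement is a difference of two vectors in $\mathbb{Z}_{\geq0}^R$, each with sum at most $r$. There are at most $\binom{2r}{r}^2\le16^r$ such displacements.
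\end{proof}

The next lemma uses an exchange argument for maximal determinants, of the kind familiar from optimal design; see, for example, \cite{MSTX}.

\begin{lem}\label{lem:det}
For every $R\subseteq[n]$, some packing with rows in $R$ contains at least $174^{-|R|}|X(R,[n])|$ forests.
\end{lem}

\begin{proof}
We may assume that $r=|R|\ge2$. For a packing $P$ with rows in $R$, let
\[
L_P=\sum_{(i,j,k)\in P}(e_i-e_j)(e_i-e_j)^{\mathsf T}
\]
be its Laplacian on $\R^R$. Choose $P$ so that $G=I+L_P$ has maximal determinant. By the matrix-tree theorem, $\det G$ counts rooted spanning forests. So $\det G$ is at most $2^r$ times the number of forests in $P$.

Let $P'$ be any packing with rows in $R$, and let $L_k,L'_k$ be the contributions of column $k$ to $L_P,L_{P'}$. Each column is a matching, so $0\preceq L_k,L'_k\preceq2I$. Hence $G_k=G-L_k$ satisfies $I\preceq G_k\preceq G\preceq3G_k$. Exchanging column $k$ of $P$ for that of $P'$ does not increase the determinant. Using $t/2\le\log(1+t)\le t$ on $[0,2]$, we get
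\begin{align*}
\tfrac12\tr(G^{-1}L'_k)\le\tfrac12\tr(G_k^{-1}L'_k)&\le\log\det(I+G_k^{-1}L'_k)\\
&\le\log\det(I+G_k^{-1}L_k)\le3\tr(G^{-1}L_k).
\end{align*}
Put $\omega_{ij}=(e_i-e_j)^{\mathsf T}G^{-1}(e_i-e_j)\in(0,2]$ for $i\neq j$. Summing over $k$ gives $\sum_{(i,j,k)\in P'}\omega_{ij}\le6r$. Therefore $X(R,[n])\subseteq6r\mathcal B$, where $\mathcal B$ is the convex hull of the points $(e_i-e_j)/\omega_{ij}$ for distinct $i,j\in R$.

Triangulate the boundary of $\mathcal B$ without new vertices. Each maximal simplex corresponds to an oriented spanning tree $H$ on $R$, whose edge vectors $e_i-e_j$ form a basis of the root lattice. The unimodular simplices spanned by $0$ and these bases have disjoint interiors. They lie in the root polytope $\operatorname{conv}\{e_i-e_j\}$, whose normalized volume is $\binom{2r-2}{r-1}$ \cite{ABHPS}. So at most $4^r$ trees occur.

A lattice point of $6r\mathcal B$ in the cone of $H$ has the form $\sum_{ij\in H}m_{ij}(e_i-e_j)$, with integers $m_{ij}\ge0$ and $\sum m_{ij}\omega_{ij}\le6r$. The boxes $\prod_{ij\in H}[m_{ij}\omega_{ij},(m_{ij}+1)\omega_{ij})$ are disjoint, and they lie in the simplex of nonnegative vectors with sum at most $8r$. The number of such lattice points is thus at most
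\[
\frac{(8r)^{r-1}}{(r-1)!}\prod_{ij\in H}\omega_{ij}^{-1}\le(8\mathrm e)^r\prod_{ij\in H}\omega_{ij}^{-1}.
\]
The edge vectors of $H$, together with one unit vector, form a basis of $\mathbb{Z}^R$. Hadamard's inequality for the form $G^{-1}\preceq I$ gives $\det G^{-1}\le\prod_{ij\in H}\omega_{ij}$. Altogether $|X(R,[n])|\le(32\mathrm e)^r\det G$, and the lemma follows since $64\mathrm e<174$.
\end{proof}

Let $\rho=\rho(w)$ be the largest number of moves in a forest of $w$.

\begin{proof}[Proof of Theorem \ref{thm:Phi}]
Let $P$ be a packing, and let $Z_k\subseteq\overline Q_k[R]$ be the sum of the segments $[0,e_i-e_j]$ over $(i,j,k)\in P$ with $i,j\in R$. The number of lattice points of a graphical zonotope is the number of forests of its multigraph \cite{St80}. So the number of forests in $P$ with rows in $R$ and column set exactly $K$ is the discrete mixed volume of $(Z_k)_{k\in K}$. By monotonicity, it is at most $\mu_K(R)$. Hence
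\[
\phi_{w|_S}\le\sum_{\substack{R\cup K=S\\ R\text{ coverable}}}\mu_K(R),\qquad\text{and}\qquad
\Phi(w)\le\sum_{R\text{ coverable}}16^{-|R|}|X(R,[n])|.
\]
By Lemma \ref{lem:full}, the last sum is at most $\theta_w$.

For the upper bounds, note that every packing $P$ satisfies
\begin{equation}\label{eq:PhiP}
\Phi(w)\ge\sum_{\text{forests }F\subseteq P}16^{-|\text{ground set of }F|}.
\end{equation}
Lemma \ref{lem:det} with $R=[n]$ gives $\theta_w\le(16\cdot174)^n\Phi(w)\le2800^n\Phi(w)$.

The ground set of a forest has at most $3\rho$ elements, so there are at most $16^{3\rho}\Phi(w)$ such sets. A coverable set $R$ is the row set of a forest. Thus $|R|\le2\rho$, and there are at most $32^{3\rho}\Phi(w)$ coverable sets. Lemma \ref{lem:det} and \eqref{eq:PhiP} now give
\[
\theta_w\le\sum_{R\text{ coverable}}|X(R,[n])|\le32^{3\rho}\Phi(w)\cdot174^{2\rho}\,16^{3\rho}\,\Phi(w).
\]
Finally, \eqref{eq:PhiP} applied to a largest forest shows that $\Phi(w)\ge(1+16^{-3})^\rho$. So $\theta_w$ is at most a fixed power of $\Phi(w)$.
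\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

To combine $\Theta_7$ with $\Phi$, we show that $\Theta_7(w)$ is at most half of $\theta_w$ once $w$ has a large forest.

\begin{lem}\label{lem:half}
There is an integer $\rho_0\ge1$ such that $\Theta_7(w)\le\theta_w/2$ whenever $\rho(w)\ge\rho_0$.
\end{lem}

\begin{proof}
We first show that a set $S$ with $|S|\le7$ and $d_{w|_S}>0$ is the ground set of a forest. By Proposition \ref{prop:small}, there is a triple $(A,B,K)$ with union $S$ such that $\mu_K(S)\ge b(A,B,K)>0$. In particular, some packing $P$ has row set $A\cup B$ and columns in $K$. Also, the polytopes $\overline Q_k[S]$, $k\in K$, contain linearly independent segments. The direction of each segment is a linear combination of the vectors $e_i-e_j$ of moves in its column. Expanding the exterior product of these directions, we find a forest in $S$ with one move in each column of $K$.

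Among the forests in $S$ with column set $K$, choose $F$ with $|F\cap P|$ maximal. Suppose that $F$ misses a row $a\in A\cup B$, and take a move of $P$ with row $a$. Adding it to $F$ creates no cycle. It shares its column and a row with at most one move of $F$, and such a move is not in $P$. Deleting that move, if it exists, gives a forest contradicting the choice of $F$. So $F$ has ground set $S$.

Let $F_r$ be the number of forests of $w$ with $r$ moves, and let $d^*=\max_{|u|\le7}d_u$. We have shown that $\Theta_7(w)\le d^*(F_0+\cdots+F_6)$. Fix a forest $F^*$ with $\rho$ moves. Given a forest with $r$ moves, at most $r$ moves of $F^*$ have both rows in one of its components. At most $2r$ moves of $F^*$ share a column and a row with one of its moves. Any other move of $F^*$ can be added to it, so $(r+1)F_{r+1}\ge(\rho-3r)F_r$. For $\rho\ge25$, this yields
\[
\Theta_7(w)\le7d^*F_6\le\frac{49d^*}{\rho-18}F_7.
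\]
The ground set of a forest with seven moves has at most $21$ elements. Each such set belongs to boundedly many forests and contributes at least $16^{-21}$ to $\Phi(w)$. Hence $\theta_w\ge\Phi(w)\ge cF_7$ for an absolute constant $c>0$, and the lemma follows.
\end{proof}

Put $N=3\rho_0$, and define
\[
\Lambda(w)=\Theta_7(w)+\frac12\sum_{|u|>\max\{N,7\}}16^{-|u|}\phi_u\,p_u(w).
\]
Increasing $\rho_0$, we may assume that $N\geq7$. The coefficients are nonnegative, because Theorem \ref{thm:range} with $m=|u|-1$ and $w=u$ gives $d_u\ge0$ for $1\le|u|\le8$. If the displayed sum is zero, then $\Lambda(w)\le\theta_w$ by Theorem \ref{thm:range}. Otherwise $\rho(w)>\rho_0$, and Lemma \ref{lem:half} and Theorem \ref{thm:Phi} give $\Lambda(w)\le\theta_w/2+\Phi(w)/2\le\theta_w$.

The terms of $\Phi(w)$ with $|u|\le N$ add up to at most the number of forests with at most $N$ moves. Therefore
\[
\Phi(w)\le2\Lambda(w)+(1+p_{132}(w))^N.
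\]
We have $1+p_{132}(w)\le2^n$ and $1+p_{132}(w)=\Theta_3(w)\le\Lambda(w)$. If $p_{132}(w)=0$, then $\theta_w=\Lambda(w)=1$. Otherwise $\Lambda(w)\ge2$, and $\Phi(w)$ is at most both $(2+2^{nN})\Lambda(w)$ and $\Lambda(w)^{N+1}$. Theorem \ref{thm:all} now follows from Theorem \ref{thm:Phi}.

\subsection{Proof of Theorem \ref{thm:gap}}

If $a_u=d_u$ for all $|u|\le8$, then $\Theta_8(w)\le\Lambda(w)\le\theta_w$ for all $w$, contrary to Theorem \ref{thm:range}.

For the second assertion, let $W$ be the skew sum of $N$ copies of the permutation $w_4$ from Section \ref{sec:fail}. Thus $W$ consists of $N$ consecutive blocks, each order-isomorphic to $w_4$ and each with larger entries than the next. Every move lies within one block, so the number of supports of any pattern of $W$ is a product over the blocks.

Let $\mathcal E$ (resp., $\mathcal O$) be the family of sets of positions obtained by deleting an even (resp., odd) number of the four middle entries in every block. By \eqref{eq:wr}, the values of $\theta_{w_r}$ for $r=0,1,2,3,4$ are $6,17,36,67,113$. Hence
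\[
\sum_{S\in\mathcal E}\theta_{W|_S}=(113+6\cdot36+6)^N=335^N,\qquad
\sum_{S\in\mathcal O}\theta_{W|_S}=(4\cdot67+4\cdot17)^N=336^N.
\]
Any fixed set of positions is contained in at least as many members of $\mathcal E$ as of $\mathcal O$. Indeed, in each block the two counts agree unless the set contains all four middle entries, in which case the odd count is zero. Since all $a_u$ are nonnegative,
\[
\sum_{S\in\mathcal O}\Lambda(W|_S)\le\sum_{S\in\mathcal E}\Lambda(W|_S)\le335^N.
\]
So $\theta_w\ge(336/335)^N\Lambda(w)$ for some $w=W|_S$ with $S\in\mathcal O$. Each block of $w$ is a copy of $w_1$ or $w_3$, which gives $|w|\le8N$ and $17^N\le\theta_w\le67^N$. This completes the proof.

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:range} gives a proof without computer of the inequality $d_u\ge0$ for $|u|\le8$, which was checked in \cite{GL}. The permutation $w_4=134562897$ shows that this range is exact.

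We have not determined the best constants in Theorem \ref{thm:all}. Let $\gamma$ be the infimum of the numbers $c$ for which some nonnegative combination $\Lambda$ of pattern counts satisfies $\Lambda(w)\le\theta_w\le c^{|w|}\Lambda(w)$ for all $w$. Theorems \ref{thm:gap} and \ref{thm:Phi} give
\[
(336/335)^{1/8}\le\gamma\le2800,
\]
and we made no attempt to optimize either bound.

\begin{prob}
Determine $\gamma$, and the best exponent in the corresponding inequality $\theta_w\le\Lambda(w)^c$.
\end{prob}

The numbers $b(\tau)$ in Proposition \ref{prop:free} were shown to be nonnegative by a homological argument, and the relay triples were controlled only up to size seven.

\begin{prob}
Describe the permutations $u$ with $d_u<0$. Does their proportion in $S_n$ tend to zero?
\end{prob}

\end{document}
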